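\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\blacksquare$\end{trivlist}}

\begin{document}

\title{Expansion-free Dynamical Stars without a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expansion-free dynamical stars in general relativity have been claimed to enclose a cavity and to be conformally flat. We show that neither property is necessary. Every static perfect fluid ball of positive density and nonnegative pressure is the initial state of an exact expansion-free star, with a regular centre and isotropic pressure, which exists for all time and radiates its whole mass into a Vaidya exterior. We also determine what a regular centre does enforce. Under the strong energy condition a dynamical star must accelerate and radiate, and an outward heat flux prevents trapped surfaces of any shape from forming. If the density does not increase with the areal radius, then \(\mathcal{E}+\Pi/2\leq-\Sigma^2/4\), so that a dynamical star of this kind with isotropic pressure is never conformally flat.
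\end{abstract}
\maketitle

\section{Introduction}

A relativistic star that loses energy by heat conduction is modelled by joining a fluid interior to the Vaidya spacetime, using the junction conditions of Santos \cite{santos}. One well studied class consists of the expansion-free stars, in which every fluid element keeps its volume. The first example is the incompressible fluid of Skripkin \cite{skr}, and the general study began with Herrera \textit{et al} \cite{hsw}. Two structural statements have guided later work. The first is that expansion-free evolution inevitably produces a central cavity \cite{hsw}. The second, due to Sherif \textit{et al} \cite{sgm}, is that an expansion-free dynamical star must accelerate, must radiate and must be conformally flat.

Our purpose is to decide which of these restrictions are real, and to answer the question, raised in \cite{sgm}, of when such a star can be trapped. The main result, Theorem \ref{exist}, starts from an arbitrary static ball and produces a global radiating solution with isotropic pressure and no cavity. For a ball with strictly decreasing density, its Weyl tensor vanishes only at the centre. The two theorems of \cite{sgm} turn out to be false as stated. The first becomes true under two further hypotheses, both of which are needed. Under natural hypotheses, the conclusion of the second is reversed.

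The cavity has been taken for granted in most of the literature. Herrera \textit{et al} \cite{hls} showed that a non-radiating expansion-free fluid with a regular centre is static, and Di Prisco \textit{et al} \cite{dip} constructed models with a cavity. Kumar and Srivastava \cite{ks} studied dissipative models with a cavity, adopting conformal flatness on the strength of \cite{sgm}. The latter result is also quoted in the sequel \cite{sgm2}. Herrera \textit{et al} \cite{hdo} found several anisotropic dissipative solutions, again describing the cavity as unavoidable. Contracting stars that evaporate without a horizon are known \cite{bcd,gbsd}, but these are not expansion-free. Our construction is guided by the familiar quasi-static picture of a star passing through a sequence of equilibria (see \cite{hbds}), although the solutions obtained are exact. We know of no earlier construction of a radiating expansion-free star with a regular centre, isotropic pressure and a Vaidya exterior.

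Section \ref{02} collects the field equations. The theorems are stated and proved in section \ref{03}, and their scope is discussed in section \ref{04}.

\section{Preliminaries}\label{02}

We set \(8\pi G=c=1\) and use the \(1+1+2\) scalars of \cite{cc,sgm}. Let \(u^a\) be the fluid velocity and \(e^a\) the outward unit radial vector. A dot and a hat denote derivatives along \(u^a\) and \(e^a\). The scalars are the acceleration \(A\), expansion \(\Theta\), shear \(\Sigma\), sheet expansion \(\phi\), electric Weyl scalar \(\mathcal{E}\), density \(\rho\), mean pressure \(p\), anisotropic stress \(\Pi\) and heat flux \(Q\). The radial pressure is \(p+\Pi\).

Let \(R\) be the areal radius and \(l\) the proper radial distance. When \(\Theta=0\), the element \(dv=R^2dl\) does not depend on time, so \(v\) is a comoving coordinate and \cite{hsw}
\begin{equation}\label{metric}
ds^2=-N^2dt^2+R^{-4}dv^2+R^2d\Omega^2 .
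\end{equation}
Thus \(\dot f=f_t/N\), \(\hat f=R^2f_v\) and \(A=\hat N/N\), where subscripts \(t,v,x,\mu\) denote partial derivatives.

\begin{definition}
An \textbf{expansion-free star} is a region with metric \eqref{metric} and \(u^a=N^{-1}\delta^a_t\). It is \textbf{dynamical} if \(\Sigma\not\equiv0\). It has a \textbf{regular centre} if \(v=r^3/3\), \(0\leq r\leq b\), and
\begin{equation}\label{reg}
R=re^{w},\qquad w=xy,\qquad x=r^2,
\end{equation}
where \(y\) and \(N>0\) are smooth functions of \((t,x)\).
\end{definition}
Condition \eqref{reg} makes the metric smooth in Cartesian coordinates at \(r=0\). The ball with label \(r\) has proper volume \(4\pi r^3/3\).

For \(\Theta=0\), the field equations \cite{cc,sgm} that we need are
\begin{align}
\dot\Sigma&=-A\phi+\tfrac12\Sigma^2+\tfrac13(\rho+3p)-\mathcal{E}+\tfrac12\Pi,\label{e1}\\
\dot\phi&=-\Sigma\left(A-\tfrac12\phi\right)+Q,\label{e2}\\
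\hat\Sigma&=-\tfrac32\phi\Sigma-Q,\label{e3}\\
\hat\phi&=-\Sigma^2-\tfrac12\phi^2-\tfrac23\rho-\mathcal{E}-\tfrac12\Pi,\label{e4}\\
\hat A&=-(A+\phi)A+\tfrac32\Sigma^2+\tfrac12(\rho+3p),\label{e5}
\end{align}
together with the Bianchi identities
\begin{align}
\hat{\mathcal{E}}+\tfrac12\hat\Pi-\tfrac13\hat\rho&=-\tfrac32\phi\left(\mathcal{E}+\tfrac12\Pi\right)+\tfrac12\Sigma Q,\label{e6}\\
\dot\rho+\hat Q&=-(\phi+2A)Q-\tfrac32\Sigma\Pi,\label{e7}\\
\dot Q+\hat p+\hat\Pi&=-\left(\tfrac32\phi+A\right)\Pi-\Sigma Q-(\rho+p)A.\label{e8}
\end{align}
Any two positive functions \(N\) and \(R\) give a solution, with the matter variables read off from the Einstein tensor. Hence the commutation relations cannot add a constraint to this system.

We write
\begin{equation*}
U=\dot R=-\tfrac12\Sigma R,\quad \Gamma=\hat R=\tfrac12\phi R,\quad \kappa=\frac{1-\Gamma^2}{R^2}.
\end{equation*}
The Misner--Sharp mass \cite{ms} is defined by \(2m/R=1+U^2-\Gamma^2\), and the Gauss equation of the spheres reads
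\begin{equation}\label{gauss}
2m/R^3=\kappa+\tfrac14\Sigma^2=\tfrac13\rho-\mathcal{E}-\tfrac12\Pi .
\end{equation}
With \eqref{gauss}, equations \eqref{e1}--\eqref{e4} become
\begin{align}
\dot U&=A\Gamma-m/R^2-\tfrac12R(p+\Pi),\label{Udot}\\
\dot\Gamma&=AU+\tfrac12RQ,\label{Gdot}\\
(R^2U)_v&=\tfrac12RQ,\label{Uv}\\
\hat\Gamma&=\tfrac12R\left(\kappa-\rho-\tfrac34\Sigma^2\right),\label{Ghat}
\end{align}
and these imply
\begin{equation}\label{mass}
2m_v=\rho\Gamma+QU,\quad 2\dot m=-R^2\left[(p+\Pi)U+Q\Gamma\right].
\end{equation}
The outgoing and ingoing null expansions of the symmetry spheres are positive multiples of \(U+\Gamma\) and \(U-\Gamma\).

Finally we recall the junction conditions (\cite{santos}, and section 2.2 of \cite{hsw} for a shearing fluid). Suppose that \(\Gamma+U>0\) at \(r=b\). The star joins an outgoing Vaidya spacetime of mass \(M=m(t,b)\), with continuous first and second fundamental forms, precisely when
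\begin{equation}\label{junction}
p+\Pi=Q\qquad\text{at } r=b .
\end{equation}

\section{Results}\label{03}

We first derive the restrictions on a star with a regular centre, and then prove that such stars exist.

\subsection{Dynamics of expansion-free stars}

The following is the correct form of Theorem III.1 of \cite{sgm}. The need for a heat flux was already seen in \cite{hls}, and the conflict between \(A=0\) and the strong energy condition was noted in \cite{sgm,hdo}.

\begin{theorem}\label{dyn}
Let an expansion-free star have a regular centre, and let \(\Sigma\neq0\) at \(r=r_1\) on some slice. Then \(Q\neq0\) at some \(r_2\in(0,r_1)\). If \(\rho+3p\geq0\) on the slice, then \(r_2\) can be chosen so that \(A>0\) for all \(r\geq r_2\).
\end{theorem}

\begin{proof}
Integrating \eqref{e3} and \eqref{e5} from the centre gives
\begin{align}
R^3\Sigma&=-\int_0^lR^3Q\,dl,\label{intS}\\
R^2NA&=\frac12\int_0^lR^2N\left(3\Sigma^2+\rho+3p\right)dl.\label{intA}
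\end{align}
The function \((R^3\Sigma)^2\) vanishes at the centre and is positive at \(r_1\). Its hat derivative \(-2R^6\Sigma Q\) is therefore positive at some \(r_2\in(0,r_1)\). Both \(Q\) and \(\Sigma\) are nonzero there, and \eqref{intA} gives the last assertion.
\end{proof}

Two local solutions show that both hypotheses are needed.

\textit{Example 1 (no centre).} This is a case of Skripkin's solution \cite{skr,hsw}. Fix \(\rho_*>0\). For \(t>0\) and small \(v\geq0\), solve \(R_v=\Gamma/R^2\) with \(R(t,0)=t\) and
\begin{equation*}
\Gamma=\left[1+R^{-4}-\rho_*(R^3-t^3)/(3R)\right]^{1/2},
\end{equation*}
and put \(N=R^2R_t\). Then \(U=R^{-2}\) and \(2m=\rho_*(R^3-t^3)/3\). Equations \eqref{Uv}, \eqref{mass}, \eqref{e7} and \eqref{gauss} give in turn
\begin{equation*}
Q=0,\quad \rho=\rho_*,\quad \Pi=0,\quad \mathcal{E}=\rho_*t^3/(3R^3).
\end{equation*}
By \eqref{mass}, \(p=0\) at \(v=0\), so the dominant and strong energy conditions hold nearby. This dynamical solution neither radiates nor is conformally flat, contrary to both theorems of \cite{sgm}.

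\textit{Example 2 (no strong energy condition).} Take \(N=1\) and
\begin{equation*}
R=a(t)\sin\chi,\qquad v=\tfrac12a(t)^3(\chi-\sin\chi\cos\chi),
\end{equation*}
on a comoving ball whose boundary lies near \(\chi=2\pi/3\). The centre is regular and \(A=0\). For constant \(a\) this is the Einstein static universe, with \(\rho=-3p=3/a^2\). The dominant energy condition is strict there, so it persists when \(a'\) and \(a''\) are small. Since \(\Gamma=\cos\chi\), \eqref{Gdot} gives
\begin{equation*}
Q=\frac{3a'(\chi-\sin\chi\cos\chi)}{a^2\sin^2\chi}.
\end{equation*}
For \(a'\neq0\) the solution is thus dynamical and geodesic. At \(\chi=\pi/2\) we have \(\Gamma=0\) and \(U=a'\), so this sphere is future trapped when heat flows inward.

An outward flux has the opposite effect.

\begin{theorem}\label{trap}
Let an expansion-free star have a regular centre, with \(Q\geq0\) for \(t\geq0\). The following hold for \(t\geq0\).

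(a) \(U\geq0\), and no symmetry sphere is future trapped.

(b) Suppose also that \(\rho+3p\geq0\), and that \(\phi>0\) at \(t=0\). Then \(\phi\) remains positive, and the star contains no closed future trapped or marginally trapped surface of any shape.

(c) Suppose in addition that \(\rho\geq Q\). Then \(U\leq m/R\) and \(R\leq r\), and along each flow line with \(r>0\)
\begin{equation}\label{strain}
\int_{t\geq0}|\Sigma|\,N\,dt\leq2\ln\frac{r}{R(0,r)} .
\end{equation}
If \(p+\Pi\geq0\), neither \(m\) nor \(m/R\) increases with time.
\end{theorem}

\begin{proof}
By \eqref{intS}, \(U\geq0\). The quantities \(U\pm\Gamma\) cannot then both be negative, which proves (a).

In (b), \eqref{intA} gives \(A\geq0\), so \(\dot\Gamma\geq0\) by \eqref{Gdot}. Hence \(\Gamma>0\) and \(\Gamma+U>0\). To treat general surfaces we use a standard comparison argument (see \cite{gal,bs}). Let \(\mathcal{T}\) be a closed spacelike \(2\)-surface in the star. Outgoing radial light rays obey \(dr/dt=Ne^{2w}\). On a compact time interval containing \(\mathcal{T}\), extend the right side to a smooth, positive, bounded function of \(r\in\mathbb{R}\). Let \(-\psi(t,r)\) be the value of \(r\) at \(t=0\) on the ray through \((t,r)\). Then \(\psi\) is smooth in \((t,r)\), \(\psi_r<0\), and \(k^a=-\nabla^a\psi\) is future directed, outgoing and null for \(r>0\). The level sets of \(\psi\) have expansion \(\theta>0\), because \(\Gamma+U>0\).

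The minimum of \(\psi\) on \(\mathcal{T}\) is not at a point with \(r=0\). Indeed, at such a point \(\mathcal{T}\) has a tangent direction with \(dt=0\), along which \(r\) grows linearly and \(\psi\) decreases. At the minimum, therefore, \(k^a\) is defined and normal to \(\mathcal{T}\), and
\begin{equation*}
0\leq\Delta_{\mathcal{T}}\psi=\theta_{\mathcal{T}}-\theta ,
\end{equation*}
where \(\theta_{\mathcal{T}}\) is the expansion of \(\mathcal{T}\) along \(k^a\). So one future null expansion of \(\mathcal{T}\) is positive at this point, which proves (b).

For (c) we adapt the bound of Malec and \'O Murchadha \cite{mom}. By \eqref{Uv} and \eqref{Ghat}, \(\omega=\Gamma+U\) satisfies
\begin{equation*}
\hat\omega=-\tfrac12R(\rho-Q)+\frac{1-\omega^2-2U\omega}{2R}.
\end{equation*}
Since \(\omega=1\) at the centre and \(\hat\omega<0\) wherever \(\omega>1\), we have \(0<\Gamma\leq1-U\). Hence \(2m/R\geq2U\) and \(R^3=3\int_0^v\Gamma\,dv\leq r^3\). Integrating \(N|\Sigma|=2(\ln R)_t\) gives \eqref{strain}. The last statement follows from \eqref{mass}, \(m\geq0\) and \(U\geq0\).
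\end{proof}

\subsection{Geometry of expansion-free stars}

Theorem III.2 of \cite{sgm} rests on a constraint \(A\mathcal{E}=0\), obtained by commuting the derivatives of \(\Sigma\). In that calculation the term \(A\mathcal{E}\), which enters the hat derivative of \eqref{e1} through \(-A\hat\phi\), is omitted. When it is restored, the relation becomes an identity. The Weyl scalar is in fact governed by the next theorem.

\begin{theorem}\label{weyl}
In an expansion-free star with a regular centre,
\begin{equation}\label{weylid}
\mathcal{E}+\frac{\Pi}{2}+\frac{\Sigma^2}{4}=\frac{1}{R^3}\int_0^lR^3\left(\frac{\hat\rho}{3}-\frac38\phi\Sigma^2\right)dl .
\end{equation}
If \(\phi>0\) and \(\hat\rho\leq0\) on a slice, then \(\mathcal{E}+\Pi/2\leq-\Sigma^2/4\) on that slice. If moreover \(\Pi\geq0\), then \(\mathcal{E}<0\) on and outside every sphere where \(\Sigma\neq0\) or \(\hat\rho<0\).
\end{theorem}

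\begin{proof}
Equation \eqref{e6} integrates to the known relation (compare equation (36) of \cite{hdo})
\begin{equation*}
R^3\left(\mathcal{E}+\tfrac12\Pi\right)=\int_0^lR^3\left(\tfrac13\hat\rho+\tfrac12\Sigma Q\right)dl .
\end{equation*}
For \(\Theta=0\) the flux term has a definite sign after integration, since \eqref{e3} gives
\begin{equation*}
R^3\Sigma Q=-\tfrac12\frac{\partial}{\partial l}\left(R^3\Sigma^2\right)-\tfrac34R^3\phi\Sigma^2 .
\end{equation*}
This proves \eqref{weylid}. The inequalities follow from the sign of its integrand.
\end{proof}

The condition \(\Pi\geq0\) includes isotropic pressure. It also includes a viscous stress \(\Pi=-2\eta\Sigma\), \(\eta\geq0\), when heat flows outward, since then \(\Sigma\leq0\).

\subsection{Existence of expansion-free stars}

From now on the unit of length is chosen so that \(b=1\). By a \textit{static ball} we mean a star with a regular centre, with \(y\) and \(N\) independent of \(t\) and \(\Pi=0\), whose density \(\rho_0\) is positive on \(0\leq x\leq1\) and whose pressure \(p_0\) is nonnegative and vanishes at \(x=1\). The subscript \(0\) refers to this ball, and we normalize \(N_0(0)=1\). We have \(\Gamma_0>0\), because at a zero of \(\Gamma_0\) the right side of \eqref{Udot} would be negative.

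\begin{theorem}\label{exist}
For every static ball there is an \(\varepsilon>0\) with the following property. Let \(h(t)\) be a smooth function that vanishes for \(t\leq0\) and satisfies
\begin{equation}\label{rate}
0<h\leq\varepsilon,\qquad-\varepsilon h\leq h'\leq\varepsilon\qquad(t>0),
\end{equation}
and let \(\mu(t)=\exp\left(-\int_0^th\,dt\right)\). Then there is a smooth expansion-free star with a regular centre, defined for all \(t\in\mathbb{R}\), such that:

(a) It equals the given ball for \(t\leq0\). At all times \(\Pi=0\), and the star joins a Vaidya exterior at \(r=1\).

(b) For \(t>0\) and \(r>0\), the quantities \(\rho\), \(p\), \(Q\), \(A\) and \(-\Sigma\) are positive. The strong energy condition holds. So does the dominant energy condition, if \(p_0<\rho_0\) on \([0,1]\). The star contains no closed future trapped surface, and no event horizon forms.

(c) For \(t>0\) the mass \(M\) decreases strictly and lies between two positive constant multiples of \(\mu\). If \(\int_0^\infty h\,dt=\infty\), then \(M\to0\), and the metric and curvature of the star tend to those of flat spacetime.

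(d) If \(d\rho_0/dx<0\) on \([0,1]\), then \(\mathcal{E}<0\) for all \(t\) and all \(r>0\).
\end{theorem}

For instance, \(h\) may rise monotonically to the constant value \(\varepsilon\). The ball need not be weakly gravitating, and the Tolman IV solution \cite{tol} satisfies the hypothesis of (d).

To prepare for the proof, we express the matter variables in terms of \(y\) and \(N\), assuming \(\Gamma>0\). Define \(s\) by
\begin{equation}\label{yt}
y_t=sN .
\end{equation}
Then \(\Sigma=-2xs\), \(\hat f=2re^{2w}f_x\) and \(\Gamma=e^{3w}(1+2xw_x)\). Since \(\Gamma-1\) is divisible by \(x\), \(\kappa\) is a smooth function of \((x,y,y_x)\). Equations \eqref{e3}, \eqref{Ghat} and \eqref{Udot} give
\begin{align}
Q&=2re^{2w}\left[(5+6xw_x)s+2xs_x\right],\label{Qx}\\
\rho&=3\kappa+\frac{2x\kappa_x}{1+2xw_x}-3x^2s^2,\label{rhox}\\
N(p+\Pi)&=4e^w\Gamma N_x-(\kappa+3x^2s^2)N-2xs_t .\label{px}
\end{align}
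By \eqref{gauss} and \eqref{rhox}, \(\mathcal{E}+\frac12\Pi=R\hat\kappa/(3\Gamma)-\frac12\Sigma^2\). Substituting this and \eqref{e5} in \eqref{e1} yields
\begin{equation*}
\frac32\left(\dot\Sigma-\Pi\right)=\frac{R}{N}\frac{\partial}{\partial l}\left(\frac{\hat N}{R}\right)-\frac{R\hat\kappa}{2\Gamma}.
\end{equation*}
Therefore \(\Pi=0\) is equivalent to
\begin{equation}\label{iso}
4e^{4w}(N_{xx}+w_xN_x)-\frac{\kappa_xN}{1+2xw_x}=-3s_t ,
\end{equation}
and the junction condition \eqref{junction} is
\begin{equation}\label{bc}
4e^w\Gamma N_x-(\kappa+3x^2s^2+Q)N=2s_t\quad\text{at }x=1 .
\end{equation}
We have to solve \eqref{yt}, \eqref{iso} and \eqref{bc}. The useful feature of this system is that \eqref{iso} and \eqref{bc} are linear in \(N\) and determine it with as many derivatives as \(y\). We write \(C^k=C^k([0,1])\), with norm \(\|\cdot\|_k\).

The star will follow a family of static configurations of equal volume, which we construct first.

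\begin{lemma}\label{family}
There are smooth functions \(\bar y(\mu,x)\) and \(\bar N(\mu,x)>0\) on \([0,1]^2\), with \(\bar N(\mu,0)=1\) and \(\bar\Gamma>0\), that solve \eqref{iso} and \eqref{bc} with \(s=0\) for each \(\mu\). They reduce to the given ball at \(\mu=1\), and to \(\bar y=0\), \(\bar N=1\) at \(\mu=0\). Their density and pressure satisfy
\begin{equation}\label{pbar}
\bar\rho=\mu\rho_0,\qquad0\leq\bar p\leq\mu p_0 .
\end{equation}
Moreover, \(X=-\bar R^2\bar R_\mu\) satisfies
\begin{equation}\label{XL}
\left(\frac{X}{\bar N}\right)_v=\frac{L}{2\bar R\bar N^2},\qquad L=\int_0^v\bar N\rho_0\,dv .
\end{equation}
\end{lemma}

\begin{proof}
We omit the bars. Let \(Hf(x)=3\int_0^1\tau^2f(\tau^2x)\,d\tau\), so that \(\int_0^vf\,dv=vHf\). A static geometry with density \(\mu\rho_0\) has \(R^3=r^3H\Gamma\) and \(2m=\mu vH(\rho_0\Gamma)\). It therefore corresponds to a positive solution of
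\begin{equation}\label{fix}
\Gamma=\left[1-\tfrac13\mu x\,H(\rho_0\Gamma)\,(H\Gamma)^{-1/3}\right]^{1/2},
\end{equation}
with \(y=\ln(H\Gamma)/(3x)\). The operator \(H\) is bounded on every \(C^k\), and \(x(Hf)_x=\frac32(f-Hf)\). Hence the right side of \eqref{fix} has one more derivative than \(\Gamma\). In particular, positive continuous solutions are smooth, and so is \(y\), since \(H\Gamma(0)=1\).

The linearization of \eqref{fix} at a positive solution is \(I-K\), where \(K\) is compact on \(C^k\) and \(|Kf(x)|\leq C\int_0^x|f|\,dx\). By Gronwall's inequality \(I-K\) is injective, and so it is invertible. The implicit function theorem, applied in each \(C^k\), shows that every positive solution lies on a locally unique branch that is smooth in \((\mu,x)\). Along such a branch, define \(N\) by the linear equations \eqref{iso} and \eqref{bc} with \(s=0\) and, for the moment, \(N=1\) at \(x=1\).

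Let \((\mu_*,1]\subset(0,1]\) be the largest interval on which the branch through the given ball exists with \(\Gamma>0\) and \(N>0\). On this interval \eqref{Udot}, \eqref{e8} and \eqref{Ghat} give
\begin{gather}
\frac{N_v}{N}=\alpha\equiv\frac1\Gamma\left(\frac{m}{R^4}+\frac{p}{2R}\right),\label{alpha}\\
p_v=-(\rho+p)\alpha,\qquad\Gamma_v-\Gamma\alpha=-\frac{\rho+p}{2R}.\label{tov}
\end{gather}
Since \(m>0\) for \(v>0\), we have \(p_v<0\) at every zero of \(p\) with \(v>0\). As \(p\) vanishes at the surface, \(p\geq0\).

Define \(L\) by \(2m_\mu=pX+\Gamma L/N\), and note that \(X_v=-\Gamma_\mu\). Differentiating \(\Gamma^2=1-2m/R\) with respect to \(\mu\) gives
\begin{equation}\label{Xv}
X_v=\alpha X+\frac{L}{2RN}.
\end{equation}
Differentiating \(2m_v=\mu\rho_0\Gamma\) with respect to \(\mu\) gives
\begin{equation*}
\left(pX+\Gamma L/N\right)_v=\rho_0\Gamma-\rho X_v ,
\end{equation*}
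which reduces to \(L_v=N\rho_0\) on using \eqref{alpha}--\eqref{Xv}. Both \(L\) and \(X\) vanish at the centre, so \eqref{XL} holds. It follows that \(L\), \(X\), \(X_v\) and \(m_\mu\) are positive for \(v>0\). Thus, as \(\mu\) decreases, \(R\) and \(\Gamma\) increase while \(m\) decreases, and
\begin{equation*}
R\geq R_0,\qquad\Gamma_0\leq\Gamma\leq1,\qquad m\leq m_0 .
\end{equation*}
The function \(P=p/\mu\geq0\) then satisfies
\begin{equation*}
-P_v\leq\frac{\rho_0+P}{\Gamma_0}\left(\frac{m_0}{R_0^4}+\frac{P}{2R_0}\right),
\end{equation*}
and \(p_0\) satisfies the corresponding equality. Both vanish at the surface, so \(P\leq p_0\) by comparison. Consequently \(0\leq\alpha\leq\alpha_0\) and \(N\geq N_0/N_0(1)\).

By \eqref{fix}, \(\Gamma\) is bounded in \(C^1\). Being monotone in \(\mu\), it converges uniformly as \(\mu\downarrow\mu_*\) to a positive solution of \eqref{fix}. The branch therefore extends smoothly through \(\mu_*\), and \(N\) stays positive. Hence \(\mu_*=0\). At \(\mu=0\) we have \(\Gamma=1\), \(y=0\) and \(N=1\). Finally we divide \(N\) by its central value, which preserves \eqref{XL}.
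\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Below, \(C\) and \(c\) denote positive constants that depend only on the given ball.

\subsubsection*{Step 1: The ansatz}

We look for a solution of the form
\begin{equation}\label{ansatz}
y=\bar y+\mu\zeta,\qquad s=-h\mu\beta,\qquad\beta=\frac{\zeta+\bar y_\mu}{\bar N},
\end{equation}
where \(\zeta(t,x)\) is unknown and the barred functions are evaluated at \(\mu(t)\). Since \(\mu_t=-h\mu\), equation \eqref{yt} becomes
\begin{equation}\label{ode}
\zeta_t=h(\bar N-N)\beta .
\end{equation}
When \eqref{ode} holds, differentiation of \(s\) gives \(s_t=S\), where
\begin{equation}\label{S}
S=\mu\left(-h'\beta+h^2\mu\beta_\mu+h^2\beta N/\bar N\right)
\end{equation}
and \(\beta_\mu\) is taken at fixed \(\zeta\). Also, \eqref{Qx} reads
\begin{equation*}
Q=h\mu r\,q,\quad q=-2e^{2w}\left[(5+6xw_x)\beta+2x\beta_x\right].
\end{equation*}
For \(\zeta=0\) we have \(R^2U=h\mu X/\bar N\). Then \eqref{Uv} and \eqref{XL} show that
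\begin{equation}\label{q0}
q\big|_{\zeta=0}=\frac{L}{r\bar R^2\bar N^2}=\frac{H(\bar N\rho_0)}{3e^{2\bar w}\bar N^2},
\end{equation}
which is positive on the compact square \([0,1]^2\).

\subsubsection*{Step 2: The lapse}

Regard \(\mu\in[0,1]\) and \(\xi=(\zeta,h,h')\in C^3\times\mathbb{R}^2\) as independent parameters, with \(\|\xi\|=\|\zeta\|_3+|h|+|h'|\). Replace \(s_t\) by \(S\) in \eqref{iso}, \eqref{bc} and \eqref{px}, and impose \(N=1\) at \(x=0\). Since \(S\) is affine in \(N\), we obtain a linear problem
\begin{equation*}
\mathcal{L}(\mu,\xi)N=f(\mu,\xi),\qquad\mathcal{L}:C^3\to C^1\times\mathbb{R}^2 ,
\end{equation*}
in which \(\mathcal{L}\) and \(f\) depend smoothly on \((\mu,\xi)\) for small \(\xi\).

The operator \(\mathcal{L}(\mu,0)\) is invertible. Indeed, the differential equation and the condition at \(x=1\) can be solved with arbitrary right sides by integrating inward. The solution is unique up to a multiple of \(\bar N\), and the value at \(x=0\) fixes this multiple because \(\bar N(\mu,0)=1\).

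By compactness of \([0,1]\), there is a \(\delta>0\) such that on
\begin{equation*}
\mathcal{U}=\{0\leq\mu\leq1,\ \|\xi\|<\delta\}
\end{equation*}
the problem has a unique solution \(N(\mu,\xi)\in C^3\). This solution is smooth in \((\mu,\xi)\), with bounded first and second derivatives. Using \eqref{q0} and decreasing \(\delta\), we may assume that \(N\), \(\Gamma\) and \(q\) are at least \(c\) on \(\mathcal{U}\).

Consider the differences \(N-\bar N\), \(\rho-\bar\rho\) and \(p-\bar p\), with \(\rho\) and \(p\) given by \eqref{rhox} and \eqref{px} and \(\Pi=0\). They vanish when \(\xi=0\). They also vanish when \(\mu=0\), for then \(y=s=S=0\) and \(N=1\). Integrating their mixed derivatives in \(\mu\) and \(\xi\), we obtain
\begin{equation}\label{key}
\|N-\bar N\|_3+\|\rho-\mu\rho_0\|_1+\|p-\bar p\|_0\leq C\mu\|\xi\| .
\end{equation}

\subsubsection*{Step 3: Global existence}

With this \(N\), \eqref{ode} is an ordinary differential equation in the Banach space \(C^3\), with a bounded Lipschitz right side on \(\mathcal{U}\). We solve it with \(\zeta=0\) for \(t\leq0\). Take \(\varepsilon\leq1\). By \eqref{rate} and \eqref{key},
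\begin{equation*}
\|\zeta_t\|_3\leq Ch\mu\left(\|\zeta\|_3+2\varepsilon\right).
\end{equation*}
The factor \(\mu\) is decisive here, because \(\int_0^th\mu\,dt=1-\mu\leq1\). Gronwall's inequality gives
\begin{equation}\label{small}
\|\xi\|\leq\|\zeta\|_3+2\varepsilon\leq2\varepsilon e^{C}
\end{equation}
independently of \(t\). If \(2\varepsilon e^C<\delta/2\), the solution stays well inside \(\mathcal{U}\) and exists for all time.

To see that it is smooth, let \(k\geq4\). By regularity for linear ordinary differential equations, \(\mathcal{L}\) is also invertible on \(C^k\) when \(\zeta\in C^k\), so \eqref{ode} is a smooth equation in \(C^k\). Differentiating \eqref{iso} \(k-2\) times shows that \(\partial_x^kN\) is affine in \(\partial_x^k\zeta\), with coefficients controlled by \(\|\zeta\|_{k-1}\). If the latter is bounded on \([0,T]\), then \(\|\zeta_t\|_k\leq C_{k,T}(1+\|\zeta\|_k)\) there, so \(\|\zeta\|_k\) is bounded too. By induction on \(k\), the functions \(\zeta\) and \(N\) are smooth in \((t,x)\).

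Along this solution \(s_t=S\), so \eqref{yt}, \eqref{iso} and \eqref{bc} hold exactly. We have \(\Gamma>0\), and \(U\geq0\) because \(Q\geq0\). This proves (a).

\subsubsection*{Step 4: Physical properties}

We decrease \(\varepsilon\) as needed. From \eqref{pbar}, \eqref{key} and \eqref{small},
\begin{gather}
\|\rho-\mu\rho_0\|_1\leq C\varepsilon\mu,\qquad ch\mu r\leq Q\leq Ch\mu r,\label{est1}\\
-C\varepsilon\mu\leq p\leq\mu(p_0+C\varepsilon).\label{est2}
\end{gather}
Hence \(\rho>2Q\) and \(\rho+3p>0\). Equations \eqref{intS} and \eqref{intA} give \(\Sigma<0\) and \(A>0\) for \(t>0\) and \(r>0\). In particular \(N\geq1\), so every flow line has infinite proper length.

To show that \(p>0\), multiply \eqref{e8} by \(N\), integrate inward and use \eqref{junction}:
\begin{equation*}
Np=(NQ)\big|_{r=1}+\int_l^{l(1)}\left(\rho\hat N+Q_t+N\Sigma Q\right)dl .
\end{equation*}
Here \(\rho\hat N\geq0\) and \(|N\Sigma Q|\leq C\varepsilon h\mu\). Since \(|\mu_t|+\|\zeta_t\|_3\leq Ch\), we have \(|q_t|\leq Ch\), and \eqref{rate} gives
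\begin{equation*}
Q_t=\mu r\left[(h'-h^2)q+hq_t\right]\geq-C\varepsilon h\mu .
\end{equation*}
Therefore \(Np\geq h\mu(c-C\varepsilon)>0\) for \(t>0\).

The energy momentum tensor is the sum of the null dust \(Q(u+e)\otimes(u+e)\) and a diagonal tensor with entries \((\rho-Q,\,p-Q,\,p,\,p)\). For \(p,Q\geq0\), both summands obey the strong energy condition if \(\rho\geq2Q\), and the dominant energy condition if \(\rho\geq p+2Q\). The first inequality has been proved. The second follows from \eqref{est1} and \eqref{est2} when \(p_0<\rho_0\).

Theorem \ref{trap}, applied from any initial time \(t\leq0\), excludes trapped surfaces in the star. As \(Ne^{2w}\geq c\), every outgoing radial light ray reaches the surface and then escapes through the Vaidya region. This proves (b).

By \eqref{mass} and \eqref{est1}, \(\dot M<0\) for \(t>0\) and \(c\mu\leq M\leq C\mu\). Furthermore \(\|y\|_3+\|N-1\|_3\leq C\mu\), and \(\rho\), \(p\), \(Q\) and \(\mathcal{E}=\rho/3-2m/R^3\) are all \(O(\mu)\). This proves (c).

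Finally, if \(d\rho_0/dx<0\) on \([0,1]\), then \eqref{est1} gives \(\hat\rho<0\) for \(r>0\), and (d) follows from Theorem \ref{weyl}.
\end{proof}

\section{Discussion}\label{04}

The expansion-free condition is much less restrictive than has been supposed. Any static ball of positive density can start to radiate and then evaporate completely, while every fluid element keeps its volume and the pressure stays isotropic. The argument for a cavity in \cite{hsw} takes \(U\) to be proportional to \(R\) near the centre, whereas our solutions have \(U=O(R^3)\). The intuition that a ball of fixed volume cannot grow in area is Euclidean. As the star loses mass its spatial geometry flattens, and the areal radius of each shell rises towards the flat value \(r\).

What survives of \cite{sgm} is that a dynamical star must accelerate and radiate, provided it has a regular centre and obeys the strong energy condition. Radiating outward, however, works against trapping. Conformal flatness is an additional assumption in models such as those of \cite{ks}. In a dynamical star with a regular centre and \(\phi>0\), it requires either a density that increases outward somewhere or a tangential pressure larger than the radial one.

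Theorem \ref{exist} has two limitations. The evolution is slow on the scale set by the initial ball. Also, as is usual for exact radiating models, no equation of state or heat transport law is prescribed: the system is closed by the choice of shear in \eqref{ansatz}. Global existence for an incompressible star with a given specific heat and conductivity remains open. Theorems \ref{dyn}, \ref{trap} and \ref{weyl} do not depend on such choices and apply to any model of that kind that meets their hypotheses.

\end{document}
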